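\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\PP}{P}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Risk}{\mathcal{R}_n}
\newcommand{\meanin}{n^{-1}\sum_{i=1}^{n}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{S\arabic{lemma}}

\title{Minimax rates for doubly robust estimation in the presence of network confounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Network confounding arises when the treatment and outcome of a unit depend on the covariates and links of an entire network. Root-$n$ inference has been proposed for this setting on the grounds that influence decays with distance, but the available theorems assume that the nuisance functions can be learned quickly. In this paper it is shown that decay does not suffice. On bounded-degree networks whose neighborhoods grow faster than linearly, no estimator of a direct or spillover effect converges uniformly at any polynomial rate. This holds even with one binary covariate and exponential decay at an arbitrarily fast rate. A doubly robust estimator and a matching lower bound give the minimax rate, which is an explicit negative power of $\log n$ on random regular networks. On a ring, the threshold for root-$n$ estimation is determined. Finally, root-$n$ inference is recovered under primitive conditions on every bounded-degree network when treatments and outcomes solve smooth nonparametric equilibrium equations.
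\end{abstract}

\section{Introduction}

\subsection{Background}

In observational network studies, confounding is usually assumed to act through a few known summaries, such as the covariates of a unit and the mean covariates of its neighbors (Ogburn et al., 2024). This assumption is hard to defend under peer effects. If a person's decision to be vaccinated responds to the decisions of friends, which respond to the decisions of their friends, then the propensity score depends on the whole network.

Leung and Loupos (2022) formulated a nonparametric model of such confounding. Their main restriction is approximate neighborhood interference (ANI; Leung, 2022), under which distant units have little influence. They showed that the nuisance functions are then close to functions of a neighborhood of moderate radius, compared this property with approximate sparsity, and argued that it makes estimation feasible. Their doubly robust estimator uses graph neural networks and is asymptotically normal under high-level conditions, namely $n^{-1/4}$ rates and stochastic equicontinuity. The approach has since been carried to difference-in-differences (Zhang et al., 2026) and mediation (Wu and Xiao, 2026). Whether any learner meets these conditions under ANI, and what rate is attainable if none does, has remained open.

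Existing results address other models or other parts of the problem. Wang et al. (2024) obtained rates for graph neural networks when the truth is a smooth composition of fixed depth and the data have a dependency graph. That setting excludes endogenous peer effects. Cao and Leung (2025) derived the equicontinuity condition from stability of the learner, while still assuming a rate. Auerbach et al. (2021) bounded the error of nearest neighbor regression on rooted neighborhoods sampled from many networks, and cautioned that convergence may be slow. Kandiros et al. (2026) and Karwa and Airoldi (2026) developed minimax theory for network experiments, where the assignment mechanism is known.

\subsection{Contribution}

In this paper the question is answered for bounded-degree networks. The upper bounds use a network-averaged doubly robust score, as in Jetsupphasuk et al. (2025). In their doubly robust difference-in-differences analysis, each unit has its own nuisance parameters and the target is a network average. The error due to nuisance estimation is then a network average of products. In particular, pooling units with unequal exposure probabilities leaves a bias proportional to a covariance across the network.

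A related covariance appears here in two ways. Pooling units with similar neighborhoods makes it small, which gives an estimator (Theorem \ref{thm:upper}). Among units whose neighborhoods occur only once it cannot be detected, which gives a lower bound (Theorem \ref{thm:lower}). Both bounds hold for every network. They yield minimax rates (Theorem \ref{thm:rates} and Corollary \ref{cor:examples}) and show that ANI cannot deliver the high-level conditions for any learner (Theorem \ref{thm:impossible}). The same product structure gives root-$n$ inference once an equilibrium structure is imposed (Theorem \ref{thm:equilibrium}).

Several ingredients are borrowed. Perturbing both nuisance functions with common random signs goes back to Robins and Ritov (1997) and Robins et al. (2009); see Zeng et al. (2024) for discrete covariates with many levels. The estimator is a form of subclassification (Cochran, 1968). Uniqueness of labeled neighborhoods is the subject of Mossel and Ross (2019), and Lemma \ref{lem:atom} is a probabilistic relative of the orbit counts of Babai and Pyber (1994). Theorem \ref{thm:equilibrium} uses standard empirical process arguments.

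Section \ref{sec:methods} gives the model, the estimator and the general bounds. Section \ref{sec:examples} computes rates for common networks. Section \ref{sec:application} treats equilibrium models, and Section \ref{sec:discussion} lists limitations. All proofs are in the Supplementary Material.

\section{Methods}\label{sec:methods}

\subsection{Notation and potential outcomes}

Units $i=1,\dots,n$ are linked by an undirected network with adjacency matrix $A$ and path distance $d$. Let $B(i,s)=\{j:d(i,j)\le s\}$. For a vector $z$, let $\bar z_i$ be its average over the neighbors of $i$, or zero if there are none. Each unit has a covariate $X_i$ in a finite set $\mathcal X$, and $\mathcal D=(A,X)$ is called the design. Probabilities are conditional on the design unless stated otherwise.

The \emph{type} $T_i^s$ is the isomorphism class of the subnetwork induced on $B(i,s)$, rooted at $i$ and labeled by the covariates. Distinct units are \emph{twins at radius $s$} if their types at that radius agree. Let $N_s$ be the number of distinct types at radius $s$, and let $U_s$ be the number of units with no twin at that radius. Both are nondecreasing in $s$.

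Following Leung and Loupos (2022), binary treatments and potential outcomes are generated by
\[
Z_i=h_Z(i,\mathcal D,\nu),\qquad Y_i(z)=h_Y(i,z,\mathcal D,\zeta)\in[0,1],\qquad Y_i=Y_i(Z).
\]
The shocks $\nu_1,\zeta_1,\dots,\nu_n,\zeta_n$ are independent, uniform on $[0,1]$, and independent of the design. The \emph{mechanism} $(h_Z,h_Y)$ is defined on networks of all sizes and is invariant to relabeling the units. Let $Z_i^{[s]}$ and $Y_i^{[s]}(z)$ be its outputs after all units outside $B(i,s)$ are deleted. Let $\gamma_s,\eta_s\in[0,1]$, $s\ge0$, be nonincreasing sequences tending to zero.

\begin{assumption}[Approximate neighborhood interference]\label{as:ani}
For all designs and all $i$, $s$ and $z$, $\E|Z_i-Z_i^{[s]}|\le\eta_s$ and $\E|Y_i(z)-Y_i^{[s]}(z)|\le\gamma_s$.
\end{assumption}

\subsection{Causal estimand}

Two exposures are considered: the direct exposure $G_i=Z_i$, and the spillover exposure $G_i=\one(\bar Z_i>1/2)$. For the latter, no unit is isolated. Let $p_i=\PP(G_i=1)$ and $\mu_i(g)=\E[Y_i\mid G_i=g]$. The estimand is the network average
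\[
\tau=\meanin\{\mu_i(1)-\mu_i(0)\}.
\]
When treatments are independent given the design and $G_i=Z_i$, this is the average direct effect $n^{-1}\sum_i\E[Y_i(1,Z_{-i})-Y_i(0,Z_{-i})]$. Leung and Loupos (2022, Proposition 1) give the corresponding interpretation of spillover contrasts. The outcome may be a rescaled change between two periods, as in difference-in-differences.

\subsection{Statistical model}

Rates are stated for a model that places the restrictions directly on the observed data $O_i=(G_i,Y_i)\in\{0,1\}\times[0,1]$. Fix $\epsilon\in(0,1/4]$ and a nonincreasing sequence $\theta_s\to0$.

\begin{assumption}[Positivity]\label{as:pos}
For all $i$, $\epsilon\le p_i\le1-\epsilon$.
\end{assumption}

\begin{assumption}[Locality of the nuisance parameters]\label{as:local}
If $i$ and $j$ are twins at radius $s$, then $|p_i-p_j|\le\eta_s$ and $|\mu_i(g)-\mu_j(g)|\le\gamma_s$ for $g=0,1$.
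\end{assumption}

\begin{assumption}[Weak dependence]\label{as:dep}
There are independent random elements $\omega_1,\dots,\omega_n$ with the following property. For all $i$ and $s$, some function $(G_i^{(s)},Y_i^{(s)})\in\{0,1\}\times[0,1]$ of $\{\omega_j:j\in B(i,s)\}$ satisfies $\E|G_i-G_i^{(s)}|+\E|Y_i-Y_i^{(s)}|\le\theta_s$.
\end{assumption}

Assumption \ref{as:local} expresses the low-dimensional structure on which Leung and Loupos (2022) rely. Assumption \ref{as:dep} is a usual route to the $\psi$-dependence of Kojevnikov et al. (2021). Both follow from ANI.

\begin{proposition}\label{prop:reduced}
Suppose degrees are bounded, Assumption \ref{as:pos} holds, and Assumption \ref{as:ani} holds with exponentially decaying sequences. Then, for either exposure, Assumptions \ref{as:local} and \ref{as:dep} hold with exponentially decaying sequences, possibly at slower rates.
\end{proposition}

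Let $\mathcal P$ be the set of laws of $(O_1,\dots,O_n)$ satisfying Assumptions \ref{as:pos} -- \ref{as:dep} for the given design. The minimax risk is
\[
\Risk=\inf_{\tilde\tau}\sup_{\mathbb P\in\mathcal P}\E|\tilde\tau-\tau|.
\]
Put $w_s=\gamma_s\eta_s$, with $\gamma_{-1}=\eta_{-1}=1$. The risk will be bounded in terms of
\[
\Phi^-=\sum_{s\ge0}(w_{s-1}-w_s)\frac{U_s}{n},\qquad
\Phi^+(x)=\sum_{s\ge0}(w_{s-1}-w_s)\min\Big\{1,\frac{xN_s}{n}\Big\}.
\]

\subsection{Estimation}

The estimator pools units that have similar neighborhoods but lie far apart. Choose a radius $R\ge0$, let $K=\max_i|B(i,2R)|$, and choose an integer $M\ge\max(K,2)$.

\begin{enumerate}
\item Color the units greedily with $K$ colors, so that units of one color are more than $2R$ apart.
\item Sort the units of each color lexicographically by $(T_i^0,T_i^1,\dots)$. Cut the list into consecutive blocks of $M$ units, and set aside the fewer than $M$ that remain.
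\item For $g=0,1$, let $x_g$ and $y_g$ be the block means of $\one(G_i=g)$ and $\one(G_i=g)Y_i$. Give every unit of the block the fitted values $\hat p_i(g)=\max(x_g,\epsilon/2)$ and $\hat\mu_i(g)=y_g/\hat p_i(g)$.
\end{enumerate}
The proposed estimator is $\hat\tau=\hat\psi_1-\hat\psi_0$, where
\[
\hat\psi_g=n^{-1}\sum_{i\text{ in a block}}\Big[\hat\mu_i(g)+\frac{\one(G_i=g)}{\hat p_i(g)}\{Y_i-\hat\mu_i(g)\}\Big].
\]
It does not use $\gamma$ or $\eta$.

\subsection{Inference}

The first result limits every procedure, on every design.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that $\Risk\ge\max(\Phi^-/4,\,cn^{-1/2})$. If an interval has coverage at least $1-\delta$ throughout $\mathcal P$, then its length is at least $\Phi^-/2$ with probability at least $1-2\delta$ when all $G_i$ and $Y_i$ are independent fair coins. Both statements remain true with $\mathcal P$ replaced by the laws generated under Assumptions \ref{as:ani} and \ref{as:pos} with $G_i=Z_i$.
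\end{theorem}

Thus valid intervals are long even when there is in fact no confounding, no interference and no effect.

For the upper bound, let $\kappa=n^{-1}\sum_{i,j}\theta_{\lfloor(d(i,j)-1)/2\rfloor}$, where $\theta_{-1}=1$ and $\theta_\infty=0$.

\begin{theorem}\label{thm:upper}
There is a constant $C$, depending only on $\epsilon$, such that
\[
\sup_{\mathbb P\in\mathcal P}\E|\hat\tau-\tau|\le C\big\{\Phi^+(KM)+(\kappa/n)^{1/2}+\theta_R+e^{-\epsilon^2M/8}\big\}.
\]
\end{theorem}

Both bounds involve the product $\gamma_s\eta_s$, evaluated near the radius at which neighborhoods stop repeating. To locate that radius, consider a sequence of fixed networks with random covariates.

\begin{assumption}[Design and decay]\label{as:design}
Degrees are at most $\Delta$, where $\Delta\ge2$. The covariates are independent draws from a fixed nondegenerate law on $\mathcal X$. For some $\lambda\in(0,1)$, $w_s\asymp\lambda^s$, and $\theta_s$ decays exponentially.
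\end{assumption}

\begin{assumption}[Superlinear growth]\label{as:growth}
There are a function $\varpi(s)\to\infty$, not depending on $n$, and a set $\mathcal J$ containing a fixed positive fraction of the units, such that for all $s$,
\[
V_-(s):=\min_{i\in\mathcal J}|B(i,s)|\ge\min\{s\varpi(s),(\log n)^2\}.
\]
\end{assumption}

From here on, $c$ and $C$ are positive constants that do not depend on $n$, and $\E_X$ averages over the covariates. For a sufficiently large constant $C_0$ and a sufficiently small constant $c_0$, both fixed in the proofs, define
\[
r_n=\min\{s:V_-(s)\ge C_0\log n\},\qquad
s_n=\max\Big\{s:\max_i|B(i,s)|\le\frac{c_0\log n}{\log\log n}\Big\}.
\]
Assumption \ref{as:growth} implies that $r_n=o(\log n)$.

\begin{theorem}\label{thm:rates}
Under Assumptions \ref{as:design} and \ref{as:growth}, for all large $n$,
\[
c\lambda^{r_n}\le\E_X\Risk\le C\lambda^{s_n}.
\]
In particular, $\E_X\Risk=n^{-o(1)}$. Moreover, $\Risk\le C(\lambda^s+n^{-c})$ for every $s$ with $N_s\le\sqrt n$. The upper bounds are attained by $\hat\tau$, with $R$ and $M$ depending only on $n$ and the network.
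\end{theorem}

In $\Risk$ the least favorable law may depend on the realized covariates. The next result shows that impossibility does not rest on this, and that it covers spillovers. Let $\mathcal M$ be the set of mechanisms satisfying Assumption \ref{as:ani} under which treatments are independent given the design, with probabilities in $[1/4,3/4]$.

\begin{theorem}\label{thm:impossible}
Suppose Assumptions \ref{as:design} and \ref{as:growth} hold, and consider either exposure. For all large $n$ and every estimator $\tilde\tau$ based on $(A,X,Z,Y)$, there is a mechanism in $\mathcal M$, chosen before the covariates are drawn, such that
\[
\PP\big(|\tilde\tau-\tau|\ge c\lambda^{3r_n}\big)\ge c,\qquad\text{where }\lambda^{3r_n}=n^{-o(1)}.
\]
The probability is over both the covariates and the shocks.
\end{theorem}

Under the mechanisms used in the proof, the doubly robust estimator with known nuisance parameters is root-$n$ consistent. Hence, for every learner, the rate and equicontinuity conditions cannot both hold uniformly over $\mathcal M$, however small $\lambda$ is. This does not contradict the limit theorem of Leung and Loupos (2022). It shows that the hypotheses of that theorem need a justification other than ANI.

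\section{Examples}\label{sec:examples}

Table \ref{tab:rates} lists the rates for four families of networks, defined as follows.

\begin{enumerate}
\item[(a)] \emph{Tree-like.} The network is $\Delta$-regular with $\Delta\ge3$, and $B(i,\lceil3\log\log n\rceil)$ induces a tree for all but $n^{1/3}$ units. A random $\Delta$-regular network has this property with probability tending to one.
\item[(b)] \emph{Exponential growth.} For some $\beta>1$, $|B(i,s)|\asymp\beta^s$ uniformly over all $i$ and all $s$ with $\beta^s\le(\log n)^3$.
\item[(c)] \emph{Lattice.} The network is a square lattice on a torus with equal sides, of fixed dimension $D\ge2$.
\item[(d)] \emph{Ring.} The network is a cycle, and the covariates are uniform on $q\ge2$ values.
\end{enumerate}

\begin{corollary}\label{cor:examples}
Under Assumption \ref{as:design}, $\E_X\Risk$ satisfies the bounds in Table \ref{tab:rates} for all large $n$, up to constant factors.
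\end{corollary}

\begin{table}[h]
\centering
\caption{Bounds on the minimax risk when $\gamma_s\eta_s\asymp\lambda^s$.}
\label{tab:rates}
\begin{tabular}{l|c|c|c}
\hline
\textbf{Network}&\textbf{Exponent $\alpha$}&\textbf{Lower bound}&\textbf{Upper bound}\\ \hline
Tree-like&$\log(1/\lambda)/\log(\Delta-1)$&$(\log n)^{-\alpha}$&$(\log n)^{-\alpha}$\\
Exponential growth&$\log(1/\lambda)/\log\beta$&$(\log n)^{-\alpha}$&$(\log n/\log\log n)^{-\alpha}$\\
Lattice&&$e^{-C(\log n)^{1/D}}$&$e^{-c(\log n)^{1/D}}$\\
Ring, $\alpha\le1/2$&$\log(1/\lambda)/(2\log q)$&$n^{-\alpha}$&$\{n/(\log n)^2\}^{-\alpha}$\\
Ring, $\alpha>1/2$&$\log(1/\lambda)/(2\log q)$&$n^{-1/2}$&$n^{-1/2}$\\ \hline
\end{tabular}
\end{table}

The rates have a simple explanation. The approximation error falls exponentially in the radius of a neighborhood, while the number of types rises exponentially in its volume. Faster decay can offset the growth in types when volume is linear in the radius, as on a ring. It cannot do so under Assumption \ref{as:growth}.

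\section{Application to endogenous peer effects}\label{sec:application}

The leading examples of ANI are equilibrium models, in which all units follow one local rule. In this section that common rule is shown to make root-$n$ inference possible. Let $W_i$ be any observed function of the design, such as $X_i$ together with its neighborhood mean. Covariates need not be discrete here.

\begin{assumption}[Nonparametric equilibrium model]\label{as:eq}
Degrees are at most $\Delta$, where $\Delta\ge2$, and
\[
\pi_i=F(W_i,\bar\pi_i),\qquad Z_i=\one(\nu_i\le\pi_i),\qquad Y_i=H(W_i,Z_i,\bar Z_i,\bar Y_i,\zeta_i),
\]
where $F$ and $H$ belong to known classes $\mathcal F$ and $\mathcal H$. For constants $\rho\in(0,1)$, $L<\infty$ and $v\in(0,2)$:
\begin{enumerate}
\item[(i)] members of $\mathcal F$ take values in $[\epsilon,1-\epsilon]$ and are $\rho$-Lipschitz in $\bar\pi_i$;
\item[(ii)] members of $\mathcal H$ take values in $[0,1]$, and are $\rho$-Lipschitz in $\bar Y_i$ and $L$-Lipschitz in $\bar Z_i$;
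\item[(iii)] the logarithm of the $\delta$-covering number of each class, in the supremum norm, is at most $C\delta^{-v}$.
\end{enumerate}
\end{assumption}

The first equation is a game of incomplete information (Xu, 2018), and the last is a nonparametric version of the linear-in-means model. Both have unique solutions by contraction. If $W_i\in[0,1]^k$, condition (iii) holds for subsets of H\"older balls of smoothness above $(k+1)/2$ for $F$ and above $(k+3)/2$ for $H$. The nuisance parameters may depend on every unit connected to $i$, and no relation between $\rho$ and neighborhood growth is required.

Write $\xi_i=(p_i,\mu_i(0),\mu_i(1))$ and $\|\xi\|_n^2=n^{-1}\sum_i|\xi_i|^2$. Let $\Xi$ be the closure of the set of arrays $\xi$ generated by $\mathcal F\times\mathcal H$. Let $\hat\xi$ minimize $\sum_i[(G_i-p_i)^2+\{Y_i-\mu_i(G_i)\}^2]$ over $\Xi$. Define
\[
\phi_i(\xi)=\Big(\frac{G_i}{p_i}-\frac{1-G_i}{1-p_i}\Big)\{Y_i-\mu_i(G_i)\},\qquad
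\psi_i(\xi)=\mu_i(1)-\mu_i(0)+\phi_i(\xi),
\]
and
\[
\hat\tau_{\rm eq}=\meanin\psi_i(\hat\xi),\qquad
\hat\sigma_n^2=n^{-1}\sum_{d(i,j)\le b_n}\phi_i(\hat\xi)\phi_j(\hat\xi).
\]
At the true $\xi$, write $\phi_i=\phi_i(\xi)$ and $\sigma_n^2=n^{-1}\Var(\sum_i\phi_i)$.

\begin{theorem}\label{thm:equilibrium}
Consider either exposure, and any sequence of designs and pairs $(F,H)$ satisfying Assumption \ref{as:eq} with common constants. Then $\|\hat\xi-\xi\|_n=O_{\mathbb P}(n^{-1/(2+v)})$ and
\[
\sqrt n(\hat\tau_{\rm eq}-\tau)=n^{-1/2}\sum_{i=1}^n\phi_i+o_{\mathbb P}(1).
\]
If also $\liminf\sigma_n^2>0$, $b_n\to\infty$ and $\Delta^{b_n}=O(n^{1/4})$, then $\sqrt n(\hat\tau_{\rm eq}-\tau)/\hat\sigma_n\rightarrow_d N(0,1)$.
\end{theorem}

\section{Discussion}\label{sec:discussion}

In this paper, decay of influence was shown to leave network confounding estimable only at subpolynomial rates on networks with superlinear growth. Root-$n$ inference was recovered when units share a smooth local rule. A learner that succeeds in this setting must therefore exploit such further structure, and the structure should be stated as an assumption.

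Some questions remain. Theorems \ref{thm:lower} and \ref{thm:upper} allow any degrees, but the later results assume that degrees are bounded. The upper bounds in Table \ref{tab:rates} concern $\mathcal P$. Under Assumption \ref{as:ani} itself, the lower bounds for the direct effect are unchanged and Proposition \ref{prop:reduced} gives upper bounds of the same form, but the exponents have not been matched. Theorem \ref{thm:equilibrium} does not cover selection games of complete information, and the cost of computing $\hat\xi$ has not been studied.

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Auerbach, E., Guo, H. and Tabord-Meehan, M. (2021). The local approach to causal inference under network interference. arXiv:2105.03810.
\item Babai, L., Cameron, P. J. and P\'alfy, P. P. (1982). On the orders of primitive groups with restricted nonabelian composition factors. \emph{J. Algebra} 79, 161--168.
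\item Babai, L. and Pyber, L. (1994). Permutation groups without exponentially many orbits on the power set. \emph{J. Combin. Theory Ser. A} 66.
\item Baldi, P. and Rinott, Y. (1989). On normal approximations of distributions in terms of dependency graphs. \emph{Ann. Probab.} 17.
\item Boucheron, S., Lugosi, G. and Massart, P. (2013). \emph{Concentration Inequalities}. Oxford University Press.
\item Cao, J. and Leung, M. P. (2025). Neighborhood stability in double/debiased machine learning with dependent data. arXiv:2511.10995.
\item Cochran, W. G. (1968). The effectiveness of adjustment by subclassification in removing bias in observational studies. \emph{Biometrics} 24.
\item Jetsupphasuk, M., Li, D. and Hudgens, M. G. (2025). Efficient nonparametric estimation with difference-in-differences in the presence of network dependence and interference. arXiv:2502.03414.
\item Kandiros, V., Harshaw, C. and S\"avje, F. (2026). A design-based minimax theory for network experiments. arXiv:2608.04909.
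\item Karwa, V. and Airoldi, E. M. (2026). Minimax designs and estimators for causal inference under network interference. arXiv:2611.08560.
\item Kojevnikov, D., Marmer, V. and Song, K. (2021). Limit theorems for network dependent random variables. \emph{J. Econometrics} 222.
\item Leung, M. P. (2022). Causal inference under approximate neighborhood interference. \emph{Econometrica} 90.
\item Leung, M. P. and Loupos, P. (2022). Graph neural networks for causal inference under network confounding. arXiv:2211.07823.
\item Mossel, E. and Ross, N. (2019). Shotgun assembly of labeled graphs. \emph{IEEE Trans. Netw. Sci. Eng.} 6.
\item Ogburn, E. L., Sofrygin, O., D\'iaz, I. and van der Laan, M. J. (2024). Causal inference for social network data. \emph{J. Amer. Statist. Assoc.} 119.
\item Robins, J. M. and Ritov, Y. (1997). Toward a curse of dimensionality appropriate (CODA) asymptotic theory for semi-parametric models. \emph{Stat. Med.} 16.
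\item Robins, J., Tchetgen Tchetgen, E., Li, L. and van der Vaart, A. (2009). Semiparametric minimax rates. \emph{Electron. J. Stat.} 3.
\item Wang, Y., Gu, C. and Otsu, T. (2024). Graph neural networks: theory for estimation with application on network heterogeneity. arXiv:2401.16275.
\item Wu, P. and Xiao, Z. (2026). Causal mediation analysis for network data with graph neural network. arXiv:2608.13274.
\item Xu, H. (2018). Social interactions in large networks: a game theoretic approach. \emph{Internat. Econom. Rev.} 59.
\item Zeng, Z., Balakrishnan, S., Han, Y. and Kennedy, E. H. (2024). Causal inference with high-dimensional discrete covariates. arXiv:2405.00118.
\item Zhang, Z., Fu, L. and Wang, D. (2026). Difference-in-differences using double negative controls and graph neural networks for unmeasured network confounding. arXiv:2601.00603.
\end{list}}

\newpage
\begin{center}{\Large Supplementary Material}\end{center}
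\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Proofs}

\subsection{Notation and cited results}

If degrees are at most $\Delta\ge2$, then $|B(i,s)|\le\Delta^{s+1}$, and at most $\Delta^t$ units are at distance exactly $t$ from $i$. Put $\gamma_\infty=\eta_\infty=0$. For $\ell\in\{-1,0,1,\dots,\infty\}$,
\begin{equation}\label{eq:layer}
w_\ell=\sum_{s>\ell}(w_{s-1}-w_s).
\end{equation}
The following published results are used.
\begin{enumerate}
\item[(F1)] For every $m$ there is an $f\ge1$ such that a primitive permutation group of degree $k$, all of whose composition factors have order at most $m$, has order at most $k^f$ (Babai et al., 1982).
\item[(F2)] Suppose a function of independent variables changes by at most $e_k$ when the $k$th variable is changed. Then it is sub-Gaussian about its mean with variance proxy $\sum_ke_k^2$ (Boucheron et al., 2013). Two such functions have covariance at most $\sum_ke_ke_k'$ in absolute value, because their martingale differences are bounded by $e_k$ and $e_k'$.
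\item[(F3)] Suppose a centered process has sub-Gaussian increments with respect to a metric whose covering numbers are $\mathsf N(\cdot)$. Its expected largest increment from a fixed point, over a ball of radius $\delta$, is at most $C\int_0^\delta\{\log\mathsf N(x)\}^{1/2}dx$. This is Dudley's inequality (Boucheron et al., 2013).
\item[(F4)] A standardized sum of $n$ uniformly bounded variables is asymptotically normal if they have a dependency graph of bounded degree and the variance of the sum is at least $cn$ (Baldi and Rinott, 1989).
\end{enumerate}

\subsection{Proof of Proposition \ref{prop:reduced}}

Take $\omega_j=(\nu_j,\zeta_j)$ and $1\le t\le s$. Put $\tilde Z_j=Z_j^{[s-t]}$ for $j\in B(i,t)$. Let $G_i^{(s)}$ be the exposure computed from $\tilde Z$, and let $Y_i^{(s)}=Y_i^{[t]}(\tilde Z)$. These depend only on the shocks in $B(i,s)$.

The vectors $Z$ and $\tilde Z$ differ on $B(i,t)$ with probability at most $\Delta^{t+1}\eta_{s-t}$. Since $Z$ is independent of $\zeta$, $\E|Y_i-Y_i^{[t]}(Z)|\le\gamma_t$. The total approximation error is therefore at most
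\[
e_s=\gamma_t+2\Delta^{t+1}\eta_{s-t}.
\]
With $t=\lfloor\delta s\rfloor$ and $\delta$ small, $e_s$ decays exponentially. The finitely many $s$ with $t=0$ affect only the constant. This gives Assumption \ref{as:dep}.

By invariance, the law of $(G_i^{(s)},Y_i^{(s)})$ depends only on $T_i^s$. Hence $\PP(G_i=g)$ and $\E[\one(G_i=g)Y_i]$ each differ by at most $2e_s$ between twins at radius $s$. Taking ratios and using positivity gives Assumption \ref{as:local}. \qed

\subsection{Proof of Theorem \ref{thm:lower}}

Let $\ell_i$ be the largest radius at which $i$ has a twin. Put $\ell_i=-1$ if it never has one and $\ell_i=\infty$ if it always does. Let $a_i=\eta_{\ell_i}/4$ and $b_i=\gamma_{\ell_i}/4$. For $u\in\{-1,1\}^n$, let $\mathbb P_u^\pm$ make the units independent, with binary outcomes and
\begin{equation}\label{eq:prior}
p_i=\tfrac12+a_iu_i,\qquad \mu_i(g)=\tfrac12\pm b_i\{u_i-2a_i(2g-1)\}.
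\end{equation}
Then $|p_i-1/2|\le a_i\le1/4$ and $|\mu_i(g)-1/2|\le3b_i/2\le3/8$. If $i$ and $j$ are twins at radius $s$, then $\ell_i,\ell_j\ge s$, so $|p_i-p_j|\le\eta_s/2$ and $|\mu_i(g)-\mu_j(g)|\le3\gamma_s/4$. Assumption \ref{as:dep} holds by independence. Hence $\mathbb P_u^\pm\in\mathcal P$.

The units with $\ell_i<s$ number $U_s$. By \eqref{eq:layer}, for every $u$,
\[
\tau(\mathbb P_u^\pm)=\mp\frac4n\sum_ia_ib_i=\mp\frac1{4n}\sum_iw_{\ell_i}=\mp\frac{\Phi^-}4 .
\]

Now draw $u$ uniformly. The units remain independent, $G_i$ is a fair coin, and $\E[u_i\mid G_i]=2a_i(2G_i-1)$. Thus $\PP(Y_i=1\mid G_i)=1/2$, and both mixtures equal the law of $2n$ independent fair coins.

Since $|\tilde\tau-\Phi^-/4|+|\tilde\tau+\Phi^-/4|\ge\Phi^-/2$, the maximal risk is at least $\Phi^-/4$. Under the fair coin law, a uniformly valid interval contains each of $\pm\Phi^-/4$ with probability at least $1-\delta$. It therefore contains both with probability at least $1-2\delta$.

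For the term $cn^{-1/2}$, take independent units with binary outcomes, $p_i=\mu_i(0)=1/2$ and $\mu_i(1)=1/2\pm(8\sqrt n)^{-1}$. The two laws have bounded Kullback--Leibler divergence, so Le Cam's two-point bound applies. They also satisfy Assumption \ref{as:ani} with zero error.

It remains to generate \eqref{eq:prior} by a mechanism. Say that the root of an arbitrary labeled network \emph{matches} unit $k$ if $\ell_k<\infty$ and the type of the root at radius $\ell_k+1$ is $T_k^{\ell_k+1}$. A root matches at most one unit. Indeed, if it matched $k\ne k'$ with $\ell_k\le\ell_{k'}$, then these units would be twins at radius $\ell_k+1$.

A root $i$ that matches $k$ is given $Z_i=\one(\nu_i\le p_k)$ and $Y_i(z)=\one\{\zeta_i\le\mu_k(z_i)\}$. Any other root uses the threshold $1/2$ in both rules. On the observed design this produces \eqref{eq:prior}. Deleting the units outside $B(i,s)$ leaves the types at radii up to $s$ unchanged, so it can only create or remove matches with $\ell_k\ge s$. The two thresholds then move by at most $\eta_s/2$ and $3\gamma_s/4$. This is Assumption \ref{as:ani}. \qed

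\subsection{Proof of Theorem \ref{thm:upper}}

It suffices to bound the error of $\hat\psi_1$ for $n^{-1}\sum_i\mu_i$, where $\mu_i=\mu_i(1)$. The other arm is symmetric. Constants in this proof depend only on $\epsilon$.

The mean score in a block is $\Lambda(x_1,y_1)$, where
\[
\Lambda(x,y)=\frac{y}{\tilde x}\Big(2-\frac x{\tilde x}\Big),\qquad\tilde x=\max(x,\epsilon/2).
\]
The factor multiplying $y$ equals $1/x$ for $x\ge\epsilon/2$ and continues along its tangent below $\epsilon/2$. Hence, on $\{0\le y\le x\le1\}$, $\Lambda$ takes values in $[0,1]$ and has a bounded Lipschitz gradient. The error is at most one, so $\theta_R\le\epsilon/4$ may be assumed. The units set aside contribute at most $\min(1,KM/n)\le\Phi^+(KM)$.

\emph{Reduction to independent units.} Use primes for quantities computed from $(G_i^{(R)},Y_i^{(R)})$. Replacing the data by these approximations changes $\hat\psi_1$ by at most $C\theta_R$ in $L_1$. Also
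\[
p_i'\ge3\epsilon/4,\qquad|p_i'-p_i|\le\theta_R,\qquad|\mu_i'-\mu_i|\le C\theta_R .
\]
Units of one color have disjoint balls of radius $R$, so their primed data are independent.

\emph{Bias in one block.} Let $S=\sum_iG_i'$ and $q_i=\E[G_i'/S;\,S>0]$, with sums over the block. By Hoeffding's inequality, $\PP(S<\epsilon M/2)\le e^{-\epsilon^2M/8}$. Off this event $\Lambda=\sum_iG_i'Y_i'/S$, and by independence
\[
\E\Big[\sum_iG_i'Y_i'/S;\,S>0\Big]=\sum_i\mu_i'q_i .
\]
Since $\sum_iq_i=\PP(S>0)$, it follows that
\begin{equation}\label{eq:cov}
\E\Lambda(x_1',y_1')-\frac1M\sum_i\mu_i'=\frac1{2M}\sum_{i,j}(\mu_i'-\mu_j')(q_i-q_j)+O(e^{-\epsilon^2M/8}).
\end{equation}
For $i\ne j$, let $S_{ij}=S-G_i'-G_j'$. Then
\[
q_i-q_j=\{p_i'(1-p_j')-p_j'(1-p_i')\}\E\frac1{1+S_{ij}}=(p_i'-p_j')\E\frac1{1+S_{ij}} .
\]
The variable $S_{ij}$ dominates a binomial variable with parameters $M-2$ and $3\epsilon/4$. The last expectation is therefore at most $4/\{3\epsilon(M-1)\}$.

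Let $\ell$ be the largest radius at which the whole block has one type, with the values $-1$ and $\infty$ allowed. By Assumption \ref{as:local}, \eqref{eq:cov} is at most $C(w_\ell+\theta_R+e^{-\epsilon^2M/8})$ in absolute value.

\emph{Total bias.} In the sorted list for one color, units of the same type at radius $s$ are consecutive. A block with $\ell<s$ therefore contains one of at most $N_s-1$ changes of type. Over all colors there are at most $\min(n/M,KN_s)$ such blocks. By \eqref{eq:layer},
\[
\frac Mn\sum_{\rm blocks}w_\ell\le\Phi^+(KM).
\]

\emph{Fluctuations.} In each block, expand $\Lambda(x_1',y_1')$ to first order about $(\E x_1',\E y_1')$. The fourth central moments of $x_1'$ and $y_1'$ are $O(M^{-2})$, so the centered remainder has second moment $O(M^{-2})$. Remainders are independent within a color. If color $k$ has $m_k$ blocks, their total contribution to $\hat\psi_1$ has $L_2$ norm at most
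\[
\frac Cn\sum_k\sqrt{m_k}\le\frac Cn\Big(\frac{Kn}M\Big)^{1/2}\le Cn^{-1/2}.
\]

The linear terms form the centered version of $n^{-1}\sum_i(\alpha_iG_i'+\beta_iG_i'Y_i')$, with bounded nonrandom coefficients. Removing the primes costs $C\theta_R$ in $L_1$. For $i\ne j$ and $s=\lfloor(d(i,j)-1)/2\rfloor$, the approximations of $O_i$ and $O_j$ at radius $s$ are independent. The covariance of the two summands is thus at most $C\theta_s$, and the variance of the average is at most $C\kappa/n$. As $\kappa\ge1$, the theorem follows. \qed

\subsection{Uniqueness of neighborhoods}

In this subsection probabilities are over the covariates, and Assumption \ref{as:design} is in force. A ball may have exponentially many automorphisms, so a union bound over them does not control the chance of a twin. The first lemma overcomes this difficulty.

\begin{lemma}\label{lem:atom}
There is a $c_1>0$, depending only on $\Delta$ and the covariate law, such that $\PP(T_i^s=T)\le\exp\{-c_1|B(i,s)|\}$ for all $i$, $s$ and $T$.
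\end{lemma}

\begin{proof}
Let $\Gamma$ be the group of root-preserving automorphisms of the unlabeled ball, and let $X'$ be an independent copy of $X$. The square of $\PP(T_i^s=T)$ is at most the probability that some element of $\Gamma$ carries $X$ to $X'$. This event implies the same event on each orbit of $\Gamma$, and the events for different orbits are independent. It therefore suffices to bound the probability for one orbit $\Omega$ by $e^{-c|\Omega|}$.

The pointwise stabilizers of the sets $B(i,t)$, $0\le t\le s$, form a normal series of $\Gamma$. Group the vertices at distance $t+1$ by their sets of neighbors at distance $t$. Each class has at most $\Delta$ members and is preserved by any automorphism fixing $B(i,t)$ pointwise. So each factor of the series embeds in a product of copies of the symmetric group on $\Delta$ points. Consequently, every composition factor of a quotient of a subgroup of $\Gamma$ has order at most $\Delta!$. Let $f$ be given by (F1) with $m=\Delta!$.

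Take a maximal chain of $\Gamma$-invariant partitions of $\Omega$, running from the singletons at level $0$ to $\{\Omega\}$. A cell at level $l$ consists of $k_l\ge2$ cells of level $l-1$. By maximality, its stabilizer permutes them primitively.

Define the \emph{pattern} of a cell to be the $\Gamma$-orbit of the cell together with its covariates. The patterns at one level are independent and identically distributed. Let $q_l$ be the probability that two independent patterns at level $l$ agree. Then $q_0=\PP(X_1=X_1')<1$, and the value at the top level is the probability to be bounded.

Suppose $X$ and $X'$ give a cell the same pattern. Then one of at most $k_l^f$ permutations matches up the patterns of its subcells, so
\begin{equation}\label{eq:rec1}
q_l\le k_l^f\,q_{l-1}^{k_l}.
\end{equation}
Also, the two multisets of subcell patterns agree. The probability of this is the squared $\ell_2$ norm of the law of a sum of $k_l$ independent point masses. Convolution does not increase that norm, so it is at most its value for two summands. If the patterns at level $l-1$ have probabilities $(\pi_x)$, Jensen's inequality gives
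\begin{equation}\label{eq:rec2}
q_l\le2q_{l-1}^2-\sum_x\pi_x^4\le2q_{l-1}^2-q_{l-1}^3=q_{l-1}\{1-(1-q_{l-1})^2\}.
\end{equation}

Put $L_l=-\log q_l$ and $\delta=-\log\{1-(1-q_0)^2\}>0$. By \eqref{eq:rec1} and \eqref{eq:rec2},
\[
L_l\ge k_lL_{l-1}-f\log k_l,\qquad L_l\ge L_{l-1}+\delta .
\]
Choose $k_*\ge2$ such that $f\log k\le kL_0/2$ for all $k\ge k_*$. Use the first inequality when $k_l\ge k_*$ and the second otherwise. In both cases $L_l\ge k_lL_{l-1}/k_*$. With $l_0=\lceil2f/\delta\rceil$, this gives
\[
L_l\ge k_*^{-l_0}L_0\,k_1\cdots k_l\qquad\text{for }l\le l_0 .
\]
If the chain is longer than $l_0$, then $L_{l_0}\ge2f$, so $L_{l_0}-f\ge L_{l_0}/2$. Since $\log k\le k-1$, at each later level $L_l-f\ge k_l(L_{l-1}-f)$. The product of all the $k_l$ is $|\Omega|$. At the top level, therefore, $L_l\ge\frac12k_*^{-l_0}L_0|\Omega|$.
\end{proof}

Fix $C_0=3/c_1$, write $r=r_n$, and fix a covariate value $x_0$ with $0<\PP(X_1=x_0)<1$.

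\begin{lemma}\label{lem:unique}
Suppose also that Assumption \ref{as:growth} holds. For all large $n$ and every $i\in\mathcal J$, the following has probability at least $c$: unit $i$ is the only member of $B(i,2)$ with covariate $x_0$, and it has no twin at radius $r$.
\end{lemma}

\begin{proof}
Let $\sigma(t)=\lfloor(t-3)/2\rfloor$. Since $\varpi\to\infty$, there is a constant $m\ge2$ with
\begin{equation}\label{eq:tail}
\sum_{t\ge2m+3}\Delta^t\exp\{-c_1\sigma(t)\varpi(\sigma(t))\}\le\tfrac14 .
\end{equation}
Bounded degrees imply $r\to\infty$, so assume $r\ge m$. For large $n$ and $s<r$, we have $V_-(s)<C_0\log n<(\log n)^2$, and hence $|B(i,s)|\ge s\varpi(s)$.

Let $\mathcal A$ consist of $i$, all units at distance $m+2$ from $i$, and the neighbors of those units at distance $m+1$ from $i$. Let $\mathcal E$ be the event that, within $B(i,m+2)$, the covariate equals $x_0$ exactly on $\mathcal A$. It involves a bounded number of units, so $\PP(\mathcal E)\ge c$. On $\mathcal E$, unit $i$ is the only member of $B(i,m)$ with covariate $x_0$. Any twin $j$ at radius $r$ must have the same property in $B(j,m)$. Let $t=d(i,j)$.

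If $1\le t\le m+2$ and $X_j=x_0$, then $j\in\mathcal A\setminus\{i\}$. Every such unit has a neighbor in $\mathcal A$, so $j$ is not a twin.

If $m+3\le t\le2m+2$, a shortest path from $j$ to $i$ meets $\mathcal A$ at distance $t-m-2\in[1,m]$ from $j$. Again $j$ is not a twin.

If $t\ge2m+3$, including $t=\infty$, let $s=\min\{r,\sigma(t)\}$. The ball $B(j,s)$ is disjoint from both $B(i,s)$ and $B(i,m+2)$. Condition on all covariates outside $B(j,s)$. Equal types have equal sizes, so Lemma \ref{lem:atom} gives
\[
\PP(T_j^s=T_i^s\mid\mathcal E)\le\exp\{-c_1|B(i,s)|\}.
\]
The units with $\sigma(t)<r$ contribute at most $1/4$ in total, by \eqref{eq:tail}. The others contribute at most $n\cdot n^{-3}\le1/4$. Thus, given $\mathcal E$, unit $i$ has no twin with probability at least $1/2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rates}}

Lemma \ref{lem:unique} gives $\E_XU_r\ge cn$. Since $U_s$ is nondecreasing, \eqref{eq:layer} gives
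\begin{equation}\label{eq:single}
\Phi^-\ge w_{s-1}U_s/n\qquad\text{for every }s.
\end{equation}
The lower bound follows from Theorem \ref{thm:lower} with $s=r$.

For the upper bound, let $R$ be the largest integer with $\Delta^{2R+1}\le n^{1/8}$, and let $M=\lceil n^{1/8}\rceil$. Then $K\le M$, $\theta_R\le Cn^{-c}$, and $\kappa/n\le CK/n+\theta_R\le Cn^{-c}$. If $N_s\le\sqrt n$, then
\[
\Phi^+(KM)\le w_s+KMN_s/n\le w_s+2n^{-1/4}.
\]
Theorem \ref{thm:upper} now gives $\Risk\le C(\lambda^s+n^{-c})$.

A type with at most $V$ vertices is determined by its size and by a covariate and a neighbor list for each vertex. There are thus at most $V\{|\mathcal X|(V+1)^\Delta\}^V$ such types. This is at most $\sqrt n$ when $V\le c_0\log n/\log\log n$ and $c_0$ is small, so $N_{s_n}\le\sqrt n$. Finally, $s_n<r_n=o(\log n)$, so $n^{-c}=o(\lambda^{s_n})$. \qed

\subsection{Proof of Theorem \ref{thm:impossible}}

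Let $J_i=\{i\}$ for the direct exposure, and let $J_i$ be the set of neighbors of $i$ for the spillover exposure. In any labeled network, call $i$ \emph{flagged} if
\begin{enumerate}
\item[(i)] $|B(i,r)|\ge C_0\log n$;
\item[(ii)] $i$ is the only member of $B(i,2)$ with covariate $x_0$; and
\item[(iii)] $i$ has no twin at radius $r$ within distance $2r$.
\end{enumerate}
This property is determined by $T_i^{3r}$. By (ii), flagged units are at least three steps apart, so their sets $J_i$ are disjoint.

\emph{The mechanisms.} Attach a sign to every possible type at radius $r$, and let $u_i$ be the sign of $T_i^r$. Put $a=\eta_{3r+1}/4$, $b=\gamma_{3r+1}/4$ and
\[
m_i(z)=\tanh\Big\{\artanh(2a)\sum_{j\in J_i}(2z_j-1)\Big\}.
\]
For each flagged $i$, set
\[
Z_j=\one(\nu_j\le\tfrac12+au_i)\quad\text{for }j\in J_i,\qquad
Y_i(z)=\one\big[\zeta_i\le\tfrac12\pm b\{u_i-m_i(z)\}\big].
\]
All other treatments and outcomes use the threshold $1/2$.

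These rules depend on the design only through the ball of radius $3r+1$. The errors in Assumption \ref{as:ani} therefore vanish for $s\ge3r+1$. For smaller $s$ they are at most $2a\le\eta_s$ and $4b\le\gamma_s$. Each choice of type signs, and of $\pm$, thus defines a mechanism in $\mathcal M$ without reference to the realized covariates.

\emph{The estimand.} The function $m_i$ increases with the number of treated units in $J_i$. Its increments are at least $ca$, because $|J_i|\le\Delta$ and $a\le1/4$. The exposure $G_i$ indicates that the same number exceeds a threshold. Hence, for a flagged unit and any fixed signs,
\[
\mu_i(1)-\mu_i(0)=\mp b\,\big\{\E[m_i(Z)\mid G_i=1]-\E[m_i(Z)\mid G_i=0]\big\},
\]
where the term in braces is at least $ca$. Other units contribute zero. If $n_*$ units are flagged, then $\tau\le-cab\,n_*/n$ under $+$, and $\tau\ge cab\,n_*/n$ under $-$.

\emph{The covariates.} Lemma \ref{lem:unique} gives $\E_Xn_*\ge cn$. Since $n_*\le n$, it follows that $n_*\ge c'n$ with probability at least $c'$, for a constant $c'>0$. By Lemma \ref{lem:atom}, the probability that some unit satisfying (i) has a twin at radius $r$ more than $2r$ steps away is at most $n^2\cdot n^{-3}$. So, with probability at least $c'/2$, there are at least $c'n$ flagged units and their types at radius $r$ are distinct.

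\emph{The mixtures.} Fix such covariates, and draw the type signs independently and uniformly. The signs of the flagged units are then independent, and the law of $Z$ does not depend on $\pm$. Given $Z$, these signs remain independent, and Bayes' rule gives $\E[u_i\mid Z]=m_i(Z)$. The outcomes are therefore independent fair coins given $Z$. Thus the two mixtures coincide, and
\[
\PP^+(\tilde\tau\ge0)+\PP^-(\tilde\tau<0)=1.
\]
On either event, the error under the corresponding mechanisms is at least $cc'ab$, which is of order $\lambda^{3r}$. Average over $\pm$, the type signs and the covariates. An error of this size has probability at least $c'/4$ on average, and hence for at least one fixed mechanism. \qed

\subsection{Proof of Corollary \ref{cor:examples}}

(a) Let $\mathcal J$ be the set of units whose balls are trees. Assumption \ref{as:growth} holds, and $r_n=\log\log n/\log(\Delta-1)+O(1)$. For $s\le3\log\log n$, all balls that are trees have the same shape, so
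\[
N_s\le|\mathcal X|^{3(\Delta-1)^s}+n^{1/3}.
\]
This is at most $\sqrt n$ for some $s=\log\log n/\log(\Delta-1)-O(1)$. Both bounds follow from Theorem \ref{thm:rates}.

(b) Here $\beta^{r_n}\asymp\log n$ and $\beta^{s_n}\asymp\log n/\log\log n$. Apply Theorem \ref{thm:rates}.

(c) At the relevant radii $|B(i,s)|\asymp(s+1)^D$, so $r_n\asymp(\log n)^{1/D}$. All balls have the same shape, so $N_s\le|\mathcal X|^{|B(i,s)|}\le\sqrt n$ for $s\le c(\log n)^{1/D}$. Apply Theorem \ref{thm:rates}.

(d) For the upper bound, take $R$ and $M$ to be large multiples of $\log n$. Then $K=4R+1\le M$, $\kappa=O(1)$, and the last two terms in Theorem \ref{thm:upper} are $O(1/n)$. Since $N_s\le q^{2s+1}$ and $\lambda=q^{-2\alpha}$,
\[
\Phi^+(x)\le C\sum_{s\ge0}q^{-2\alpha s}\min(1,xq^{2s}/n).
\]
For $1\le x\le n$, this is $O\{(x/n)^\alpha\}$ if $\alpha<1$ and $O(x\log n/n)$ otherwise. Substitute $x=KM\asymp(\log n)^2$.

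For the lower bound, let $s$ be the least integer with $q^{2s+1}\ge8n$. There are two rooted isomorphisms between any two unlabeled balls of radius $s$. If $d(i,j)>2s$, each preserves the covariates with probability $q^{-(2s+1)}$. If $1\le d(i,j)\le2s$, each moves at least $2s$ vertices. It then imposes at least $s$ independent equalities, and preserves the covariates with probability at most $q^{-s}$.

A given unit thus has a twin with probability at most $1/4+8sq^{-s}\le1/2$ for large $n$. By \eqref{eq:single} and Theorem \ref{thm:lower}, $\E_X\Risk\ge c\max(n^{-\alpha},n^{-1/2})$. \qed

\subsection{Proof of Theorem \ref{thm:equilibrium}}

Let $\omega_k=(\nu_k,\zeta_k)$, and let $\bar A$ be the matrix that averages over neighbors. Put
\[
Q=(I-\rho\bar A)^{-1}(I+L\bar A),\qquad \Psi=I+A+Q .
\]
The power $\bar A^t$ has row sums at most one and vanishes on pairs more than $t$ apart. Its column sums are at most $\Delta$, because $\deg(i)(\bar A^t)_{ik}=\deg(k)(\bar A^t)_{ki}$. Consequently, for $t\ge0$,
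\begin{equation}\label{eq:rows}
\max_i\sum_{k:\,d(i,k)\ge t}(\Psi_{ik}+\Psi_{ki})\le C\rho^t .
\end{equation}
Taking $t=0$ and using Schur's test shows that $\Psi$ has bounded operator norm.

\emph{Perturbations.} Consider two solutions, generated by $(H,Z,\zeta)$ and $(H',Z',\zeta')$. Let $e_k$ indicate that $(Z_k,\zeta_k)\ne(Z_k',\zeta_k')$. Entry by entry,
\[
|Y-Y'|\le\|H-H'\|_\infty+(I+L\bar A)e+\rho\bar A|Y-Y'|,
\]
and therefore
\begin{equation}\label{eq:pert}
|Y-Y'|\le\|H-H'\|_\infty/(1-\rho)+Qe .
\end{equation}
In particular, changing $\omega_k$ changes $O_i$ by at most $\Psi_{ik}$ in the $\ell_1$ norm.

Contraction also gives $\|\pi-\pi'\|_\infty\le\|F-F'\|_\infty/(1-\rho)$. Under common shocks, $\E e_k$ obeys the same bound. Exposure probabilities lie in $[\epsilon^\Delta,1-\epsilon^\Delta]$, so \eqref{eq:pert} yields
\[
\|\xi-\xi'\|_\infty\le C(\|F-F'\|_\infty+\|H-H'\|_\infty).
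\]
The logarithm of the $\delta$-covering number of $\Xi$ is thus at most $C\delta^{-v}$.

\emph{A maximal inequality.} Let $\chi_i(\xi')$ be either the least squares loss of unit $i$ or the score $\psi_i(\xi')$, and put
\[
\mathbb G(\xi')=n^{-1/2}\sum_i\{\chi_i(\xi')-\E\chi_i(\xi')\}.
\]
The difference $\chi_i(\xi')-\chi_i(\xi'')$ is Lipschitz in $O_i$ with constant $C|\xi_i'-\xi_i''|$. Changing $\omega_k$ therefore changes $\mathbb G(\xi')-\mathbb G(\xi'')$ by at most $Cn^{-1/2}\sum_i\Psi_{ik}|\xi_i'-\xi_i''|$. The squares of these bounds sum over $k$ to at most $C\|\xi'-\xi''\|_n^2$. By (F2) and (F3),
\begin{equation}\label{eq:max}
\E\sup_{\xi'\in\Xi:\,\|\xi'-\xi\|_n\le\delta}|\mathbb G(\xi')-\mathbb G(\xi)|\le C\delta^{1-v/2}.
\end{equation}

\emph{The nuisance rate.} By positivity, the expected average loss at $\xi'$ exceeds that at $\xi$ by at least $c\|\xi'-\xi\|_n^2$. Let $\delta_n=n^{-1/(2+v)}$. Apply \eqref{eq:max} and Markov's inequality on each shell $2^j\delta_n<\|\xi'-\xi\|_n\le2^{j+1}\delta_n$. This gives
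\[
\PP(\|\hat\xi-\xi\|_n>2^k\delta_n)\le C\sum_{j\ge k}\frac{(2^j\delta_n)^{1-v/2}}{\sqrt n\,(2^j\delta_n)^2}\le C2^{-k}.
\]

\emph{The expansion.} For nonrandom $\xi'$, the doubly robust identity is
\[
\E\psi_i(\xi')-\{\mu_i(1)-\mu_i(0)\}=(p_i'-p_i)\Big\{\frac{\mu_i'(1)-\mu_i(1)}{p_i'}+\frac{\mu_i'(0)-\mu_i(0)}{1-p_i'}\Big\}.
\]
The network average of the right side is at most $C\|\xi'-\xi\|_n^2$ in absolute value. At $\xi'=\hat\xi$ this is $o_{\mathbb P}(n^{-1/2})$, because $v<2$. By \eqref{eq:max} for the score, $\mathbb G(\hat\xi)-\mathbb G(\xi)=o_{\mathbb P}(1)$. The expansion follows.

\emph{Normality.} For $s\ge1$, let $\tilde Y^s$ be the $s$th iterate of the outcome equation, started at zero. Let $\phi_i^s$ be $\phi_i$ with $\tilde Y_i^s$ in place of $Y_i$. Then $\phi_i^s$ depends only on the shocks in $B(i,s)$, and $|\phi_i-\phi_i^s|\le C\rho^s$. By induction on $s$, changing $\omega_k$ changes $\tilde Y_i^s$ by at most $Q_{ik}$.

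It follows from \eqref{eq:rows} that changing $\omega_k$ changes $\sum_i(\phi_i-\phi_i^s)$ by at most
\[
C\sum_i\min(\rho^s,\Psi_{ik})\le C\inf_{t\ge0}(\Delta^{t+1}\rho^s+\rho^t).
\]
The right side tends to zero as $s\to\infty$. By (F2), so does $\Var\{n^{-1/2}\sum_i(\phi_i-\phi_i^s)\}$, uniformly in $n$. For each large fixed $s$, (F4) applies to $\sum_i\phi_i^s$. Letting $n\to\infty$ and then $s\to\infty$, and using $\E\phi_i=0$, gives $n^{-1/2}\sum_i\phi_i/\sigma_n\rightarrow_dN(0,1)$.

\emph{Variance estimation.} Let $\tilde\sigma_n^2$ be $\hat\sigma_n^2$ evaluated at the true $\xi$. By (F2), $|\Cov(\phi_i,\phi_j)|\le C\sum_k\Psi_{ik}\Psi_{jk}$. If $d(i,j)>b_n$, then every $k$ is more than $b_n/2$ from $i$ or from $j$. Hence \eqref{eq:rows} gives
\[
|\E\tilde\sigma_n^2-\sigma_n^2|\le C\rho^{b_n/2}\to0 .
\]
Changing one $\omega_k$ changes $\tilde\sigma_n^2$ by at most $C\Delta^{b_n}/n$, so $\Var\tilde\sigma_n^2\le C\Delta^{2b_n}/n\to0$. Finally,
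\[
|\hat\sigma_n^2-\tilde\sigma_n^2|\le C\Delta^{b_n}\|\hat\xi-\xi\|_n=o_{\mathbb P}(1).
\]
Slutsky's theorem completes the proof. \qed

\end{document}
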